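\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\title[Stable spheres and singularities along the Ricci flow]{A short proof that stable minimal spheres and non-trivial singularities appear along the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Song showed that the Ricci flow of a three-sphere with positive scalar curvature and no stable minimal spheres can create a stable minimal sphere and run into a non-trivial singularity. We give a short proof, with an initial metric defined by one formula. Both phenomena are read off from the least area of an essential sphere in an auxiliary $S^2\times S^1$. The argument uses neither min-max theory nor the canonical neighborhood theorem. We also recover the localized form of the result on spherical space forms.
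\end{abstract}

\maketitle

\section*{}

A closed $3$-manifold with positive Ricci curvature has no closed two-sided stable minimal surface, and by Hamilton's theorem \cite{Hamilton82} its Ricci flow keeps this property until the whole manifold shrinks to a point. The neckpinches of Angenent and Knopf \cite{AngenentKnopf} behave in the opposite way: they start with a stable minimal sphere, and only part of the manifold becomes singular. Between these two situations lie the metrics that have positive scalar curvature $R$ and no stable minimal sphere. Song \cite{Song} asked two questions about them.

\medskip
\textbf{Q1:} Can the flow of such a metric create a stable minimal sphere?

\textbf{Q2:} Can it become singular without the curvature blowing up everywhere?
\medskip

He answered both positively \cite[Theorem 1]{Song}, and our purpose is to give a simpler proof of his result.

\begin{theo}[Song]\label{main}
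The sphere $S^3$ carries a metric $g$ with $R>0$ and with the following properties.
\begin{enumerate}
\item No minimal $2$-sphere in $(S^3,g)$ is stable.
\item At some positive time, the Ricci flow starting at $g$ contains an embedded stable minimal $2$-sphere.
\item This flow develops a non-trivial singularity in finite time.
\end{enumerate}
\end{theo}

Here is the metric. Let $\sigma$ be the unit round metric on $S^2\subset\mathbb{R}^3$ and let $z:S^2\to[-1,1]$ be the height function. Fix a smooth function $\beta:\mathbb{R}\to[0,1]$ supported in $(-3,-1)\cup(1,3)$ and equal to $1$ near $\pm2$. We will show that for every large integer $k$, the metric
\begin{equation}\label{metric}
g_k=\frac{\sigma+\big(1+\frac14\beta(s/k)\,z\big)^2ds^2}{1+e^{-8k}\cosh 2s}
\end{equation}
on $S^2\times\mathbb{R}$ extends to a metric on $S^3$ as in Theorem \ref{main}. The same mechanism gives the localized statements \cite[Theorems 14 and 17]{Song}, with a single metric for both.

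\begin{theo}[Song]\label{local}
Let $(M,g)$ be a closed connected oriented $3$-manifold, for instance a spherical space form. Assume that $R>0$, and that $(M,g)$ contains neither an embedded stable minimal sphere nor an embedded minimal $\mathbb{R}P^2$ whose oriented double cover is stable. Then $g$ can be changed inside any given ball to a metric that satisfies the same assumptions and whose Ricci flow has properties $(2)$ and $(3)$ of Theorem \ref{main}.
\end{theo}

Let us compare the two proofs. In \cite{Song}, a hook-shaped hypersurface of $\mathbb{R}^4$ is attached to the manifold by the Gromov--Lawson construction \cite{GromovLawson}. The stable sphere comes from a min-max theorem with barriers and an isoperimetric argument for currents. The singularity comes from a second argument, for stretched hooks, which uses Perelman's canonical neighborhood theorem and his standard solution to follow the flow on the entire manifold.

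We keep the central observation of \cite[Section 2.3]{Song}, which rests on the work of Lott and Sesum \cite{LottSesum}: the cross-section of a non-trivially warped cylinder loses area more slowly than that of a round cylinder. The difference lies in how it is used. We put a round cylinder between two identical warped ones, and at each time we glue the warped ones to each other. In the resulting $S^2\times S^1$, an essential sphere of least area cannot afford to visit the gluing region, so it is a stable sphere of the original flow. Its area then decreases at rate at least $4\pi$, which forces a singularity while the warped cylinders are still smooth. This last estimate is due to Hamilton \cite[Section 12]{Hamilton95}; see also \cite{ColdingMinicozzi}. Thanks to Perelman's pseudolocality theorem, the flow has to be compared with a model only near three cross-sections. Caps and transition regions are never analyzed at positive times.

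Section 1 collects the results that we quote and two standard consequences. Theorem \ref{main} is proved in Section 2. Section 3, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{local}.

\section{Preliminaries}

\subsection{Ricci flow, warped products and local limits}

Let $g(t)$, $t\in[0,T)$, be a maximal solution of $\partial_tg=-2\Ric$ on a closed $3$-manifold. The condition $R>0$ is preserved, $T$ is bounded below in terms of $\max|\Rm_{g(0)}|$, and if $T<\infty$ then $\max|\Rm|\to\infty$ as $t\to T$ (see \cite{Hamilton82,Hamilton95}). As in \cite{Song}, the singularity is called \emph{trivial} if $|\Rm|(x,t)\to\infty$ at every point $x$, and \emph{non-trivial} otherwise.

The first result we quote is \cite[Theorem 1.1(i)]{LottSesum}, which builds on work of List \cite{List}.

\begin{theo}[Lott--Sesum]\label{LS}
The Ricci flow of a warped product $h+N^2ds^2$ on $S^2\times S^1$, where $h$ is a metric and $N>0$ a function on $S^2$, keeps this form and has a finite maximal time $T$. The function $N$ stays between two positive constants. Based at any point, the flow rescaled by $(T-t)^{-1}$ converges smoothly as $t\to T$ to a round cylinder of scalar curvature $1$.
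\end{theo}

The second is pseudolocality \cite[Section 10.3]{Perelman}, in the form proved by Lu \cite{Lu}.

\begin{theo}[Perelman, Lu]\label{pseudo}
For each $v>0$ there is $\epsilon_0>0$ with the following property. Consider a Ricci flow on a closed $3$-manifold such that, at time $0$, $|\Rm|\le r^{-2}$ on $B(x,r)$ and $\vol B(x,r)\ge vr^3$. Then $|\Rm|(x,t)\le(\epsilon_0r)^{-2}$ for all $t\le(\epsilon_0r)^2$ at which the flow is defined.
\end{theo}

It has the following consequence. Nothing is assumed outside the cylinder, and the conclusion holds right up to the singular time.

\begin{lemme}\label{limit}
Let $c(t)$, $t\in[0,\tau]$, be a smooth translation invariant Ricci flow on $S^2\times\mathbb{R}$. Let $g_k(t)$, $t\in[0,T_k)$, be Ricci flows on closed $3$-manifolds $M_k\supset S^2\times[-k,k]$. If $g_k(0)\to c(0)$ in $C^\infty_{loc}(S^2\times\mathbb{R})$, then $g_k(t)-c(t)\to0$ in $C^\infty_{loc}$, uniformly for $t\in[0,\tau]\cap[0,T_k)$.
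\end{lemme}

\begin{proof}
Choose $r,v>0$ so that all the metrics $c(t)$ satisfy the hypotheses of Theorem \ref{pseudo} at all points, with strict inequalities, and put $\theta=(\epsilon_0r)^2$. By induction, it suffices to show that convergence at a time $t_*$ implies uniform convergence on
$$J_k=[t_*,t_*+\theta]\cap[0,\tau]\cap[0,T_k).$$
Indices for which $J_k$ is empty are discarded.

For each compact set $K$ and all large $k$, Theorem \ref{pseudo} gives $|\Rm|\le\theta^{-1}$ on $K\times J_k$. The derivatives of the curvature are locally bounded at time $t_*$, so by Shi's local estimates in the form \cite[Theorem 3.29]{MorganTian} they remain locally bounded on $J_k$. Hence all space and time derivatives of $g_k(t)$ are bounded on $K\times J_k$, independently of $k$.

Take any subsequence along which $\sup J_k$ has a limit $t^*$. If $t^*>t_*$, a further subsequence converges smoothly on compact subsets of $S^2\times\mathbb{R}\times[t_*,t^*)$ to a Ricci flow that starts at $c(t_*)$ and has $|\Rm|\le\theta^{-1}$. This flow is complete, being uniformly equivalent to $c(t_*)$. Complete flows of bounded curvature are determined by their initial metric \cite{ChenZhu}, so it equals $c(t)$. The bounds on the time derivatives make the convergence uniform on all of $J_k$, and they suffice by themselves if $t^*=t_*$.
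\end{proof}

\subsection{Some facts on minimal spheres}

Let $\Sigma$ be a closed connected immersed minimal surface with unit normal $\nu$ in an oriented $3$-manifold with $R>0$. The Gauss equation reads $2\Ric(\nu,\nu)=R-2K_\Sigma-|\II|^2$. If $\Sigma$ is stable, the test function $1$ gives $\int_\Sigma(\Ric(\nu,\nu)+|\II|^2)\le0$. Thus $\Ric$ cannot be positive along $\Sigma$, and by Gauss--Bonnet
\begin{equation}\label{stable}
\Sigma\text{ is a sphere and }\int_\Sigma R\le8\pi
\end{equation}
(see \cite{SchoenYau}). If the metric evolves by the Ricci flow and a fixed sphere $\Sigma$ is minimal at time $t$, the same two formulas give Hamilton's estimate at that time:
\begin{equation}\label{hamilton}
\frac{d}{dt}\area(\Sigma)=-\int_\Sigma\big(R-\Ric(\nu,\nu)\big)=-4\pi-\frac12\int_\Sigma\big(R+|\II|^2\big)\le-4\pi.
\end{equation}

We call a map from $S^2$ \emph{essential} if it is not null-homotopic. By Meeks and Yau \cite[Theorem 7]{MeeksYau}, a closed Riemannian $3$-manifold with $\pi_2\neq0$ has an essential sphere of least area, which is either embedded or a double cover of an embedded $\mathbb{R}P^2$. The second case cannot occur in $S^2\times S^1$, where a projective plane would be one-sided and would produce an element of order two in $\pi_1=\mathbb{Z}$. So \emph{every metric on $S^2\times S^1$ has an embedded essential sphere of least area}. Such a sphere is minimal and stable.

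Finally, minimal surfaces of bounded area cannot travel far along a cylinder.

\begin{lemme}\label{confine}
Given $a,\Lambda>0$, there is an integer $\ell>1$ with the following property. Suppose that a closed $3$-manifold contains $S^2\times[-\ell,\ell]$, and that its metric there is at least $\Lambda^{-1}(\sigma+ds^2)$ and has $C^3$ norm at most $\Lambda$. Then any closed connected immersed minimal surface of area at most $a$ that meets $S^2\times[-1,1]$ lies in $S^2\times(-\ell,\ell)$.
\end{lemme}

\begin{proof}
By the monotonicity formula, a minimal surface that crosses a slab $S^2\times[j,j+1]$ has area at least $a_0(\Lambda)>0$ in the interior of that slab. To leave $S^2\times(-\ell,\ell)$ it has to cross $\ell-1$ slabs. Take $\ell>1+a/a_0$.
\end{proof}

\section{Stable spheres and singularities from one least area problem}

\subsection{Construction of warped tubes}

Put
$$N_k=1+\tfrac14\beta(s/k)\,z,\qquad \gamma_k=\sigma+N_k^2ds^2\quad\text{on }S^2\times[-3k,3k].$$
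The metric $\gamma_k$ is the round cylinder for $|s|\le k$. On longer and longer intervals around $s=\pm2k$, it is the warped cylinder
$$c=\sigma+(1+z/4)^2ds^2.$$
The slices $S^2\times\{s\}$ of $\gamma_k$ are totally geodesic and $\Delta_\sigma z=-2z$, so
\begin{equation}\label{scal}
R_{\gamma_k}=2-2\,\frac{\Delta_\sigma N_k}{N_k}=6-\frac4{N_k}\ge\frac23.
\end{equation}
For the same reason $R_c\ge2/3$.

\begin{definition}\label{tubes}
A sequence of closed Riemannian $3$-manifolds $(M_k,g_k)$ \emph{contains warped tubes} if $S^2\times[-3k,3k]$ is embedded in $M_k$ in such a way that, for each $j$, the $C^j$ norm of $g_k-\gamma_k$ on this set tends to zero. Norms are taken with respect to $\sigma+ds^2$.
\end{definition}

Each derivative of $N_k$ is bounded independently of $k$. So for large $k$, the metric $g_k$ has uniformly bounded curvature and $R\ge1/2$ on the tube.

The round cylinder evolves as $(1-2t)\sigma+ds^2$. Its slices have area $4\pi(1-2t)$ and it disappears at time $1/2$. The next lemma is Song's observation that a warped cylinder does better.

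\begin{lemme}\label{gap}
The metric $c$ has a Ricci flow $c(t)=h(t)+N(t)^2ds^2$, with $h(t)$ and $N(t)$ independent of $s$, on an interval $[0,\tau]$ with $\tau>1/2$. If $A(t)$ is the area of $(S^2,h(t))$, then
$$D(t)=A(t)-4\pi(1-2t)$$
is nondecreasing, and positive for $t>0$.
\end{lemme}

\begin{proof}
Apply Theorem \ref{LS} to the quotient of $c$ by a translation, and let $T$ be the maximal time. We have $R>0$, and $(T-t)R\to1$ at each point, so the volume form decreases to zero pointwise. Since $N$ is bounded below, $A(t)\to0$ as $t\to T$.

The flow equation on the base is $\partial_th=-2K_hh+2N^{-1}\nabla^2N$. Therefore
$$D'(t)=8\pi+\int_{S^2}\Big(-2K_h+\frac{\Delta N}{N}\Big)=\int_{S^2}\frac{|\nabla N|^2}{N^2}\ge0.$$
Moreover $D(0)=0$ and $D'(0)>0$. Hence $8\pi(T-\frac12)=\lim_{t\to T}D(t)>0$, and any $\tau\in(\frac12,T)$ will do.
\end{proof}

\subsection{The flow of a manifold containing a warped tube}

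\begin{prop}\label{pinch}
Let $(M_k,g_k)$ be closed connected oriented $3$-manifolds with $R>0$ and uniformly bounded curvature, containing warped tubes. Then there is $t_0>0$ such that, for all large $k$, the Ricci flow starting at $g_k$ develops a non-trivial singularity at a finite time $T_k>t_0$, and contains an embedded stable minimal sphere at every time $t\in[t_0,T_k)$.
\end{prop}

\begin{proof}
By the curvature bound, there is $t_0\in(0,\frac12)$ such that the maximal times satisfy $T_k>t_0$ for all $k$. Fix $\epsilon>0$ so small that
$$3\epsilon\le D(t_0),\qquad 3\epsilon\le\min_{[0,\tau]}A,\qquad t_1:=\frac12-\frac{\epsilon}{8\pi}>t_0,\qquad t_1+\frac{\epsilon}{2\pi}<\tau.$$
Write $I_k=[0,\tau]\cap[0,T_k)$. We apply Lemma \ref{limit} around the three slices $s=\pm2k$ and $s=0$, using the round cylinder on $[0,t_1]$ for the last one. This gives:
\begin{itemize}
\item[(a)] after a translation by $\mp2k$, $g_k(t)-c(t)\to0$ in $C^\infty_{loc}$, uniformly for $t\in I_k$;
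\item[(b)] for $k$ large and $t\in I_k\cap[0,t_1]$, the slice $s=0$ has area less than $4\pi(1-2t)+\epsilon$.
\end{itemize}

We now close up the tube. Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put $\eta_k=\eta(2k-|s|)$. For $t\in I_k$, the metric
$$\hat g_k(t)=(1-\eta_k)\,g_k(t)+\eta_k\,c(t)\quad\text{on }S^2\times[-2k,2k]$$
equals $c(t)$ near both ends, so it descends to $S^2\times(\mathbb{R}/4k\mathbb{Z})$. It equals $g_k(t)$ on $U=\{|s|<2k-1\}$. Let $m(t)>0$ be the least area of an essential sphere for $\hat g_k(t)$, and let $\Sigma_t$ be an embedded sphere achieving it. The function $m$ is continuous because $\hat g_k(t)$ is continuous in $t$.

\medskip
\textbf{Claim.} For $k$ large, if $t\in I_k$ and $m(t)\le A(t)-\epsilon$, then $\Sigma_t\subset U$.
\medskip

Suppose that $\Sigma_t$ meets the complement of $U$, which is the band $|s-2k|\le1$ around the seam. By (a), on any band of fixed width around the seam, $\hat g_k(t)-c(t)\to0$ smoothly and uniformly in $t$. Since $m(t)\le\max A$, Lemma \ref{confine} confines $\Sigma_t$ to a band $|s-2k|<\ell$, with $\ell$ independent of $k$ and $t$. The projection to $(S^2,h(t))$ is $1$-Lipschitz for the metric $c(t)$. Its restriction to $\Sigma_t$ has non-zero degree, because $\Sigma_t$ is essential, and so it is onto. Hence $m(t)\ge(1-o(1))A(t)$ as $k\to\infty$, uniformly in $t$. This contradicts $m(t)\le A(t)-\epsilon$ and proves the claim.

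Fix $k$ large. Whenever the claim applies, $\Sigma_t$ is an embedded stable minimal sphere in $(M_k,g_k(t))$. Using it as a competitor at later times, we get from (\ref{hamilton}), for $t<\tau$,
\begin{equation}\label{dini}
\limsup_{t'\downarrow t}\frac{m(t')-m(t)}{t'-t}\le-4\pi.
\end{equation}

The claim applies at every $t\in I_k\cap[t_0,t_1]$, since by (b) and Lemma \ref{gap}
$$m(t)<4\pi(1-2t)+\epsilon=A(t)-D(t)+\epsilon\le A(t)-2\epsilon.$$
If $T_k>t_1$, the first of these inequalities also gives $m(t_1)<2\epsilon$. As long as $m\le2\epsilon$, we have $m\le A-\epsilon$, so (\ref{dini}) holds and $m$ keeps decreasing. By continuity, the claim applies at every $t\in I_k$ with $t\ge t_1$, and
$$0<m(t)<2\epsilon-4\pi(t-t_1).$$
In all cases, therefore, $T_k\le t_1+\epsilon/(2\pi)<\tau$. So the flow becomes singular, $I_k=[0,T_k)$, and we have found a stable sphere at every time in $[t_0,T_k)$. By (a), the curvature on the slice $s=2k$ stays bounded on $[0,T_k)$, so the singularity is non-trivial.
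\end{proof}

\subsection{The example on the three-sphere}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=e^{-8k}$ and $w=1+\delta\cosh2s$, so that the metric (\ref{metric}) is $g_k=w^{-1}(\sigma+N_k^2ds^2)$. For $s\le-3k$, in the coordinate $y=e^sx\in\mathbb{R}^3$ with $x\in S^2$, it reads
$$\frac{|dy|^2}{|y|^2+\frac\delta2(1+|y|^4)}.$$
This is smooth at $y=0$. The other end is symmetric, so $g_k$ is a smooth metric on $S^3$.

On $|s|\le3k$ we have $w-1\le e^{-2k}$, and each derivative of $w$ is $O(e^{-2k})$. Thus the manifolds $(S^3,g_k)$ contain warped tubes. On the regions $|s|\le k$ and $|s|\ge3k$, where $N_k=1$, the metric is rotationally symmetric. With $\phi=-\frac12\log w$, the sectional curvatures of the radial and tangential planes are
$$-w\phi''=2-\frac{2(1-\delta^2)}{w}\in(0,2],\qquad w(1-\phi'^2)=2-\frac{1-\delta^2}{w}\in(1,2].$$
In particular $\Ric>0$ and $R\ge2$ on these regions. So for large $k$, the metrics $g_k$ have uniformly bounded curvature and $R\ge1/2$ everywhere. Proposition \ref{pinch} gives (2) and (3).

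For (1), let $\Sigma$ be a closed connected two-sided stable minimal surface immersed in $(S^3,g_k)$. The mean curvature of the slice at height $s$, computed with the normal in the direction of $\partial_s$, is
$$-\frac{2\delta\sinh2s}{N_k\sqrt w}.$$
Hence the balls $\{s\ge b\}$ and $\{s\le-b\}$ have strictly mean convex boundary for all $b>0$. By the maximum principle, $\Sigma$ meets the slice $s=0$. By (\ref{stable}) its area is at most $16\pi$, so Lemma \ref{confine} confines it to $|s|<\ell$, with $\ell$ independent of $k$. For $k>\ell$ this region has $\Ric>0$, which contradicts stability.
\end{proof}

\section{Inserting a warped tube in a small ball}

Since Proposition \ref{pinch} is already local, Theorem \ref{local} only requires a new initial metric. We use an explicit conformal factor in place of the Gromov--Lawson construction. Stable surfaces are then excluded by the limiting argument of \cite[Section 2.2]{Song}, which needs two more results.
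\begin{itemize}
\item (Schoen \cite{Schoen}) At a point $x$ of a two-sided stable minimal surface with no boundary in $B(x,d)$, one has $|\II|\le C/d$. Here $d\le1$, and $C$ depends only on bounds for the ambient curvature and its first derivative in that ball.
\item (Meeks--P\'erez--Ros \cite{MPR}) A minimal lamination of a punctured ball $B(p,d)\setminus\{p\}$ in a $3$-manifold, with $|\II|\le C/\operatorname{dist}(p,\cdot)$, extends to a minimal lamination of $B(p,d)$. In particular, if it is a properly embedded surface of finite area, its closure is a smooth embedded surface.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{local}]
Let $p$ be the center of the given ball and $r=\operatorname{dist}_g(p,\cdot)$. Near $p$, write $g=dr^2+h_r$ in polar coordinates, and fix $C$ with $|\Delta r-2/r|\le Cr$. Choose $r_0>0$ so small that all this is valid on $B(p,2r_0)$, that $B(p,2r_0)$ lies in the given ball, and that
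\begin{equation}\label{r0}
2C^2r_0^2<\min R_g,\qquad Cr_0(r_0+1)<2.
\end{equation}
Let $\chi\ge0$ be a smooth function supported in $B(p,2r_0)$ and equal to $1$ on $B=B(p,r_0)$. Put
$$\lambda=e^{-4k},\qquad \rho=\sqrt{r^2+\lambda^6},\qquad \psi=1+\frac{\lambda\chi}{\rho}.$$
Define $s$ by $r=\lambda^2e^s$. For large $k$ this identifies $S^2\times[-3k,3k]$ with an annulus in $B$ that shrinks to $p$. Extend $N_k$ by $1$ outside this annulus and set
$$\tilde g_k=\psi^2\big(g+(N_k^2-1)\,dr^2\big).$$
These smooth metrics equal $g$ outside $B(p,2r_0)$ and converge smoothly to $g$ on compact subsets of $M\setminus\{p\}$.

\medskip
\emph{Step 1: Proposition \ref{pinch} applies to $\lambda^{-2}\tilde g_k$.} On the annulus,
$$\lambda^{-2}\tilde g_k=\Big(\lambda e^s+\frac1{\sqrt{1+\lambda^2e^{-2s}}}\Big)^2\big(r^{-2}h_r+N_k^2ds^2\big).$$
There $\lambda e^{\pm s}\le e^{-k}$, and $r^{-2}h_r-\sigma=O(r^2)$ with all derivatives in the cylindrical coordinates. So the sequence contains warped tubes. It remains to bound the curvature and to check that $R>0$ on the rest of $B$, where $\tilde g_k=\psi^2g$.

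On $B$ we have $|\nabla^j\log\psi|=O(\rho^{-j})$ for $j=1,2$. Hence the curvature of $\psi^2g$ is $O((\psi\rho)^{-2})=O(\lambda^{-2})$, as required. Next, with primes denoting derivatives in $r$,
$$q:=-\frac{\psi'}{\psi}=\frac{\lambda r}{\rho^2(\rho+\lambda)}\le\frac{\lambda}{r(r+\lambda)},\qquad \psi''+\frac2r\psi'=-\frac{3\lambda^7}{\rho^5}<0.$$
Thus $\Delta\psi\le Crq\psi$, and by (\ref{r0})
$$\psi^2R_{\psi^2g}=R_g-4\frac{\Delta\psi}{\psi}+2q^2\ge R_g-4Crq+2q^2\ge R_g-2C^2r^2>0.$$
So for large $k$ the metric $\tilde g_k$ has $R>0$, and its flow has properties (2) and (3), which are invariant under scaling.

\medskip
\emph{Step 2: $\tilde g_k$ has no stable surfaces of the two kinds in the statement.} For an embedded surface $\Sigma$, let $\hat\Sigma$ be the double cover formed by its unit normals. By (\ref{stable}), the two kinds of surfaces are exactly the closed connected embedded minimal surfaces for which $\hat\Sigma$ is stable. Suppose that $\tilde g_k$ has such a surface $\Sigma_k$ for infinitely many $k$.

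The spheres $\{r=\mathrm{const}\}$ in $B$ are strictly mean convex for $\tilde g_k$. Indeed, their mean curvature $H$ satisfies
$$\psi N_kH=\Delta r-2q\ge\frac2{r+\lambda}-Cr>0$$
by (\ref{r0}). By the maximum principle, $\Sigma_k$ meets $M\setminus B$.

On each compact subset of $M\setminus\{p\}$, and for $k$ large, $\Sigma_k$ has area at most $16\pi/\min R_g$ by (\ref{stable}), and has bounded curvature by Schoen's estimate. So a subsequence converges smoothly, with finite multiplicity, to a non-empty properly embedded minimal surface $S$ in $(M\setminus\{p\},g)$. This surface has finite area and satisfies $|\II|=O(1/r)$. Over any compact part of $\hat S$, the surface $\hat\Sigma_k$ is eventually a finite cover by graphs converging to $\hat S$. Pulling back test functions shows that $\hat S$ is stable.

By the theorem of Meeks, P\'erez and Ros, the closure of $S$ is a smooth closed embedded minimal surface in $(M,g)$. Its double cover by unit normals is still stable, since points have zero capacity in a surface. Any of its components contradicts the assumption on $g$. Hence $\tilde g_k$ has all the required properties when $k$ is large.
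\end{proof}

\begin{thebibliography}{99}

\bibitem{AngenentKnopf} S. Angenent and D. Knopf, \emph{An example of neckpinching for Ricci flow on $S^{n+1}$}, Math. Res. Lett. 11 (2004), 493--518.

\bibitem{ChenZhu} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006), 119--154.

\bibitem{ColdingMinicozzi} T. H. Colding and W. P. Minicozzi II, \emph{Estimates for the extinction time for the Ricci flow on certain $3$-manifolds and a question of Perelman}, J. Amer. Math. Soc. 18 (2005), 561--569.

\bibitem{GromovLawson} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{Hamilton82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{Hamilton95} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

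\bibitem{List} B. List, \emph{Evolution of an extended Ricci flow system}, Comm. Anal. Geom. 16 (2008), 1007--1048.

\bibitem{LottSesum} J. Lott and N. Sesum, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014), 1--32; arXiv:1102.4384.

\bibitem{Lu} P. Lu, \emph{A local curvature bound in Ricci flow}, Geom. Topol. 14 (2010), 1095--1110; arXiv:0906.3784.

\bibitem{MPR} W. H. Meeks III, J. P\'erez and A. Ros, \emph{Local removable singularity theorems for minimal laminations}, J. Differential Geom. 103 (2016), 319--362; arXiv:1308.6439.

\bibitem{MeeksYau} W. H. Meeks III and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980), 441--484.

\bibitem{MorganTian} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

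\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Schoen} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 111--126.

\bibitem{SchoenYau} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three-dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{Song} A. Song, \emph{Appearance of stable minimal spheres along the Ricci flow in positive scalar curvature}, arXiv:1611.09747.

\end{thebibliography}

\end{document}
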